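\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\LieDer}{\mathcal{L}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Complete parabolic geometries and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McKay's theorem that a complete complex parabolic
geometry is isomorphic to its model. Flatness follows because holomorphic
functions on the projective line are constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

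In the holomorphic category, completeness of a parabolic geometry leaves
no freedom at all.

\begin{theorem}[McKay \cite{McKay:2006}]\label{thm:main}
Every complete holomorphic Cartan geometry on a connected complex manifold,
modelled on a rational homogeneous variety $G/P$, is isomorphic to the
standard flat geometry on $G/P$. In particular, complete holomorphic
projective connections and conformal connections are flat.
\end{theorem}

\noindent
The manifold need not be compact or K\"ahler, and the Cartan connection need
not be regular or normal. Completeness means that the constant vector fields
on the Cartan bundle are complete. This is the definition used in
\cite{McKay:2006}; Erickson \& McKay \cite{EricksonMcKay} compare it with
other notions of completeness.

The purpose of this paper is to simplify the proof. Each root of $G$ gives an
action of $\SL(2,\C)$ on the Cartan bundle. The Cartan connection is
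equivariant under the upper triangular matrices, so Liouville's theorem makes
it equivariant under all of $\SL(2,\C)$. This is flatness in the direction of
that root. It follows that $G$ itself acts on the bundle, and that action is
free and transitive.

McKay's proof develops certain curves, called circles, onto the model, and
shows that they are rational. It then classifies a family of homogeneous
vector bundles on $\mathbb{P}^1$, splits the tangent bundle along each circle
by root strings, and shows that the curvature components along the circle lie
in line bundles of negative degree. It ends with the classification of
complete flat Cartan geometries (see Sharpe \cite{Sharpe}). The shortest
variant that we know in the literature replaces the root strings by a lemma of
Biswas \& McKay \cite[\S3]{BiswasMcKay}, going back to Hwang \& Mok
\cite{HwangMok}: tangent vectors to rational curves annihilate the curvature.
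That lemma rests on development, Grothendieck's splitting theorem and Atiyah's
theorem on holomorphic connections, and one must still produce the rational
curves and classify the flat geometries. The proof below needs no development,
no vector bundles and no preliminary construction of rational curves. Its
inputs are Palais' theorem on integrating Lie algebras of vector fields, and
three textbook facts about $G/P$.

The ingredients have precedents. The root subgroups, and the use of fixed
points to rule out quotients of $G/P$, come from \cite{McKay:2006}, which also
applies Palais' theorem to geometries already known to have constant
curvature. \v{C}ap \cite{Cap} enlarges the structure group, locally, along
directions known to annihilate the curvature. Our appeal to Liouville's
theorem is the classical proof that a vector fixed by a Borel subgroup is
fixed by the whole group, the degree zero case of
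\cite[Theorem 2.1]{CPSvdK}. Our contribution is to let $\SL(2,\C)$ act
\emph{before} anything is known about the curvature, and to apply that
classical argument to the Cartan connection itself.

\section{Cartan connections}

Manifolds are Hausdorff. We identify each holomorphic vector field with the
corresponding real vector field.

\begin{definition}
Let $P$ be a closed complex subgroup of a complex Lie group $G$, with Lie
algebras $\p\subset\g$. A \emph{holomorphic Cartan geometry} modelled on $G/P$
consists of a holomorphic principal right $P$-bundle $E\to M$, with action
$r_pe=ep$, and a holomorphic $\g$-valued 1-form $\omega$ on $E$, such that:
\begin{enumerate}
\item $\omega\colon T_eE\to\g$ is an isomorphism for every $e\in E$, so that
each $A\in\g$ determines a holomorphic vector field $\vec A$ by
$\omega(\vec A)=A$;
\item for $A\in\p$, the flow of $\vec A$ is $r_{\exp tA}$;
\item $r_p^*\omega=\Ad_p^{-1}\omega$ for every $p\in P$.
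\end{enumerate}
The geometry is \emph{complete} if the flow of every $\vec A$ is defined for
all real time. An \emph{isomorphism} is a $P$-equivariant biholomorphism of
bundles matching up the 1-forms. The \emph{standard} geometry is $G\to G/P$
with the Maurer--Cartan form $g^{-1}\,dg$.
\end{definition}

\begin{definition}
An element $A\in\g$ is a \emph{flat direction} if
\[
[\vec A,\vec Z]=\overrightarrow{[A,Z]}\qquad\text{for all }Z\in\g .
\]
\end{definition}

The flat directions form a complex linear subspace of $\g$. The geometry is
\emph{flat} when this subspace is all of $\g$, which is another way to write
$d\omega+\frac12[\omega,\omega]=0$.

\begin{lemma}\label{lemma:flat}
If $\LieDer_{\vec A}\,\omega=-\ad_A\omega$, then $A$ is a flat direction. In
particular, every $A\in\p$ is a flat direction.
\end{lemma}

\begin{proof}
Since $\omega(\vec Z)$ is constant,
$\omega([\vec A,\vec Z])=-(\LieDer_{\vec A}\,\omega)(\vec Z)=[A,Z]$. For
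$A\in\p$, the hypothesis is the derivative of (3) along $p=\exp tA$.
\end{proof}

\subsection{Integrating vector fields}

\begin{theorem}[Palais {\cite[p.~95, Theorem III]{Palais}}; also
{\cite[Theorem 20.16]{Lee}}]\label{thm:Palais}
Let $S$ be a connected and simply connected Lie group with Lie algebra $\s$.
Let $A\mapsto\vec A$ be a Lie algebra morphism from $\s$ to the complete
vector fields on a manifold $E$. Then $S$ has a smooth right action on $E$ for
which $r_{\exp tA}$ is the flow of $\vec A$.
\end{theorem}

We apply this only to complex subalgebras $\s\subset\g$ and the vector fields
$\vec A$ of a holomorphic Cartan geometry. The action $E\times S\to E$ is then
holomorphic. Indeed, its differential is complex linear along $E$, because
each $r_s$ is a composite of flows of holomorphic vector fields. It is complex
linear along $S$, because $s\mapsto es$ takes the left invariant vector field
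$A$ to $\vec A$.

A connected Lie group is generated by exponentials. Hence two of its actions
coincide whenever they have the same vector fields.

\section{Rational homogeneous varieties}

\begin{definition}
A \emph{rational homogeneous variety} is a connected homogeneous space $G/P$,
where $\g$ is complex semisimple and $\p$ contains a Borel subalgebra. We
allow $G$ to be disconnected, as is the conformal group
$\mathbb{P}O(n+2,\C)$ for even $n$, and to act with a kernel.
\end{definition}

Choose positive roots whose root spaces, together with the Cartan subalgebra,
span a Borel subalgebra inside $\p$. We need three standard facts.

\begin{enumerate}
\item[(R1)] For each positive root $\alpha$ there are
$X_\alpha,H_\alpha\in\p$ and $Y_\alpha\in\g_{-\alpha}$ with
\[
[H_\alpha,X_\alpha]=2X_\alpha,\qquad
[H_\alpha,Y_\alpha]=-2Y_\alpha,\qquad
[X_\alpha,Y_\alpha]=H_\alpha ,
\]
and $\g$ is spanned by $\p$ and the $Y_\alpha$ \cite[Chapter VI]{Serre}.

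\item[(R2)] In a connected complex Lie group with Lie algebra $\g$, every
closed subgroup with Lie algebra $\p$ is connected. This is Chevalley's
theorem that parabolic subgroups are connected and are their own normalizers
\cite[11.16]{Borel}.

\item[(R3)] Every element of $G$ is conjugate to an element of $P$, i.e.\
fixes a point of $G/P$. For connected $G$, this holds because the conjugates
of a Borel subgroup cover $G$ \cite[11.10]{Borel}. For arbitrary $G$, note
that $G/P$ is a smooth rational projective variety, so
$H^q(G/P,\mathcal{O})=0$ for $q>0$. Each of its biholomorphisms therefore has
holomorphic Lefschetz number $1$, and so has a fixed point
\cite[Chapter 3, \S4]{GriffithsHarris}.
\end{enumerate}

\section{Complete parabolic geometries}

Let $E\to M$, with Cartan connection $\omega$, be a complete holomorphic
Cartan geometry modelled on a rational homogeneous variety $G/P$, with $M$
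connected.

\subsection{Flatness}

\begin{proposition}\label{prop:flat}
Every element of $\g$ is a flat direction.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:flat} and (R1), it suffices to treat $Y=Y_\alpha$. Write
$X=X_\alpha$ and $H=H_\alpha$. Identify the span $\s$ of $X,H,Y$ with the Lie
algebra of $S=\SL(2,\C)$, so that $X$ and $H$ span the Lie algebra of the
connected subgroup $B$ of upper triangular matrices. Since $S$ is simply
connected, the inclusion $\s\subset\g$ integrates to a holomorphic morphism
$\rho\colon S\to G$, and $\rho(B)\subset P$.

Each of the brackets $[H,X]$, $[H,Y]$, $[X,Y]$ has its first entry in $\p$. By
Lemma~\ref{lemma:flat}, $A\mapsto\vec A$ is therefore a Lie algebra morphism
on $\s$. By completeness and Theorem~\ref{thm:Palais}, $S$ acts
holomorphically on $E$ on the right. Each $b\in B$ acts as $\rho(b)\in P$
does, since these two actions of $B$ have the same vector fields. Hence
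$r_b^*\omega=\Ad_{\rho(b)}^{-1}\omega$.

Fix a tangent vector $v$ to $E$, and consider the holomorphic function
\[
f\colon S\to\g,\qquad f(s)=\Ad_{\rho(s)}\bigl((r_s^*\omega)(v)\bigr).
\]
For $b\in B$ we have
$r_{sb}^*\omega=r_s^*r_b^*\omega=\Ad_{\rho(b)}^{-1}r_s^*\omega$, and so
$f(sb)=f(s)$. Thus $f$ is a holomorphic function on $S/B=\mathbb{P}^1$. By
Liouville's theorem it is constant, equal to $f(1)=\omega(v)$. As $v$ is
arbitrary,
\[
r_s^*\omega=\Ad_{\rho(s)}^{-1}\omega\qquad\text{for all }s\in S .
\]
Differentiating along $s=\exp tY$ gives
$\LieDer_{\vec Y}\,\omega=-\ad_Y\omega$, and Lemma~\ref{lemma:flat} applies.
\end{proof}

\subsection{Homogeneity}

\begin{proposition}\label{prop:action}
The action of $P$ on $E$ extends to a right action of $G$ for which
$r_{\exp tA}$ is the flow of $\vec A$, for all $A\in\g$.
\end{proposition}

\begin{proof}
Let $\pi\colon\tilde G\to G^0$ be the universal cover of the identity
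component of $G$. By Proposition~\ref{prop:flat} and
Theorem~\ref{thm:Palais}, $\tilde G$ acts on $E$. The subgroup $\pi^{-1}(P)$
is connected by (R2), so it acts through $\pi$ and the given action of $P$. In
particular $\ker\pi$ acts trivially. So $G^0$ acts on $E$, and this action
agrees with that of $P$ on $G^0\cap P$. If $G$ is connected, we are done.

In general $G=G^0P$, because $G/P$ is connected. By (3), $r_p$ takes $\vec A$
to $\overrightarrow{\Ad_p^{-1}A}$, so $(eg)p=(ep)(p^{-1}gp)$ for $g\in G^0$
and $p\in P$. Hence $G^0\rtimes P$ acts on $E$ by $e(g,p)=(eg)p$. The kernel
of the surjection $(g,p)\mapsto gp$ onto $G$ consists of the pairs
$(p^{-1},p)$ with $p\in G^0\cap P$, and these act trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any $e\in E$, the map
\[
\Phi\colon G\to E,\qquad \Phi(g)=eg,
\]
is $P$-equivariant and takes each left invariant vector field $A$ to $\vec A$.
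So $\Phi^*\omega=g^{-1}\,dg$, and $\Phi$ is a local biholomorphism. It remains
to see that $G$ acts transitively and freely.

The $G$-orbits are open and $P$-invariant, so their images partition $M$ into
open sets. Since $M$ is connected, there is only one orbit.

Suppose that $eg=e$. By (R3), $g=hph^{-1}$ for some $h\in G$ and $p\in P$.
Then $(eh)p=eh$. But $P$ acts freely on its principal bundle $E$, so $p=1$ and
$g=1$.
\end{proof}

\begin{remark}
The same proof applies to any complex Lie group $G$, semisimple or not,
provided that $G/P$ is connected and $\p$ contains a maximal solvable
subalgebra. The radical of $\g$ then lies in $\p$. Fact (R1) holds with the
triples taken in a Levi factor, (R2) follows by dividing out the radical, and
the Lefschetz argument for (R3) is unchanged.
\end{remark}

\section{Conclusions}

The circles of \cite{McKay:2006} are still present in this proof. When
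$Y_\alpha\notin\p$, the orbit map $s\mapsto es$ of Proposition~\ref{prop:flat}
descends to a rational curve $S/B\to M$, which is an $\alpha$-circle, and for
a projective connection is a geodesic. Working on $S$, rather than on that
curve, reduces the vanishing of a section of a vector bundle to the constancy
of a function.

Palais' theorem is equally valid for real geometries. What fails over the real
numbers is Liouville's theorem: the quotient $S/B$ is then a circle, which has
nonconstant smooth functions. This agrees with the existence of curved
complete real projective connections \cite{McKay:2005}.

\end{document}
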